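\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}
\newcommand{\Flags}{\mathsf{Flags}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Clans}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[The inverse Grassmannian rule from the braid relations]{The inverse Grassmannian Littlewood--Richardson rule from the braid relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pechenik and Weigandt, extending work of Wyser, showed that a product of two Schubert cycles indexed by inverse Grassmannian permutations is multiplicity-free and is computed by a $0$-Hecke action on backstable clans. The existing proofs pass through the geometry of orbits of spherical subgroups on flag varieties.

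We give a short proof from the Leibniz rule and the braid relations for divided differences. Its main step is an extension property for functions on noncrossing clans, which reduces to a calculation on four points. The same property yields the companion rule for subjacent permutations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Flags_n$ be the variety of complete flags in $\mathbb{C}^n$. The \newword{Schubert cycles} $\sigma_u$, for $u\in S_n$, form a basis of its Chow ring, so there are integers $c_{u,v}^w$ with
\[
\sigma_u\cdot\sigma_v=\sum_{w\in S_n}c_{u,v}^w\,\sigma_w.
\]
These integers are nonnegative for geometric reasons, and one would like to know what they count. The Littlewood--Richardson rule answers this when $u$ and $v$ have a single, common descent. We are concerned here with the permutations whose \emph{inverses} have at most one descent. Call $u$ \newword{$p$-inverse Grassmannian} if $u^{-1}(i)<u^{-1}(i+1)$ for all $i\neq p$.

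The rule for this case is due to B.~Wyser \cite{Wyser}, under extra hypotheses, and to O.~Pechenik and A.~Weigandt \cite{PW} in general. It is phrased in terms of \emph{clans}, the signed partial matchings of \cite{MO,Yamamoto}. The pair $(u,v)$ determines a clan $\gamma_{u,v}$, each permutation $w$ acts on clans by an operator $T_w$, and there is a distinguished \emph{rainbow clan} $\Omega_{p,q}$. Section~\ref{sec:background} has the definitions.

\begin{theorem}[{\cite[Theorem~1.1]{PW}}]\label{thm:main}
Suppose $u,v,w\in S_n$, with $u$ being $p$-inverse Grassmannian and $v$ being $q$-inverse Grassmannian. Then
\[
c_{u,v}^w=\begin{cases}
1,&\text{if $\ell(w)=\ell(u)+\ell(v)$ and $T_w\cdot\gamma_{u,v}=\Omega_{p,q}$;}\\
0,&\text{otherwise.}
\end{cases}
\]
\end{theorem}

A second rule treats the \newword{subjacent} permutations $s_pu$. In it, the rainbow clan gives way to a set $\Psi_{p,q}$ of \emph{almost rainbow clans}.

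\begin{theorem}[{\cite[Theorem~1.2]{PW}}]\label{thm:subjacent}
Let $u,v,w$ be as in Theorem~\ref{thm:main}, with $u\neq\id$ and $p,q\geq1$. Then
\[
c_{s_pu,v}^w=\begin{cases}
1,&\text{if $\ell(w)=\ell(u)+\ell(v)-1$ and $T_w\cdot\gamma_{u,v}\in\Psi_{p,q}$;}\\
0,&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Wyser identifies a Richardson variety with the closure of a $\mathrm{GL}_p\times\mathrm{GL}_q$-orbit. He then combines the classification of these orbits and their weak order with M.~Brion's formula \cite{Brion} for the class of a spherical orbit closure. Pechenik and Weigandt reduce Theorem~\ref{thm:main} to Wyser's theorem by stabilization. They obtain Theorem~\ref{thm:subjacent} from it by differentiating Schubert polynomials and working through a long list of cases. Recently, Y.~Chen, N.~Fan, R.~Xiong, and M.~Yao \cite{CFXY26} recovered and substantially generalized both theorems. Their proof uses the orbits of another spherical subgroup, analyzed through quiver representations, together with Brion's formula and, for the generalizations, positroid varieties.

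We prove both theorems using only the defining properties of Schubert polynomials. The coefficient $c_{u,v}^w$ is the divided difference $\partial_w(\Sch_u\Sch_v)$. Attach the product $\Sch_u\Sch_v$ to the noncrossing clan $\gamma_{u,v}$. By the Leibniz rule, $\partial_i$ then imitates $T_i$ unless $T_i$ creates a crossing. Our main observation, Proposition~\ref{prop:extend}, is that crossings present no obstacle: \emph{any} assignment of polynomials to noncrossing clans with this behavior extends to all clans. Applying this to $\Sch_u\Sch_v$ gives Theorem~\ref{thm:main}, and applying it to $\Sch_{s_pu}\Sch_v$ gives Theorem~\ref{thm:subjacent}.

The closest earlier work is that of Wyser and A.~Yong \cite{WY}. The polynomials that we obtain from $\Sch_u\Sch_v$ are theirs, and reading off Schubert coefficients from their recursion is a known technique (see \cite{BP,CFXY25}). Wyser and Yong prove that the recursion is consistent by appealing to the classes of orbit closures. What is new here is a direct proof of consistency, valid for arbitrary compatible initial data. Our use of the Leibniz rule is a form of A.~Knutson's descent-cycling \cite{Knutson}. The permutation that we read from the cycles of a clan is modeled on the \emph{atoms} of involutions in \cite{CJW,HMP}, and the stabilization step follows \cite{PW}. Our proofs do not rely on any result of these papers.

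Section~\ref{sec:background} sets up notation, and Section~\ref{sec:extend} proves the extension property. Theorems~\ref{thm:main} and~\ref{thm:subjacent} are deduced in Sections~\ref{sec:proof1} and~\ref{sec:proof2}, respectively.

\section{Preliminaries}\label{sec:background}

\subsection{Permutations}
Put $[n]=\{1,\dots,n\}$ and $S_+=\bigcup_nS_n$. We regard $w\in S_n$ as a permutation of $\ZZ$ fixing everything outside $[n]$. As usual, $s_i$ exchanges $i$ and $i+1$, and $\ell$ is Coxeter length. The shift $1^m\times w$ sends $i+m$ to $w(i)+m$.

If $u$ is $p$-inverse Grassmannian, then its values $\leq p$ occur in increasing order, as do its values $>p$. Thus $u$ is determined by the set $\{i:u(i)\leq p\}$. It has a descent at $i$ exactly when $u(i)>p\geq u(i+1)$, and in that case $us_i$ is again $p$-inverse Grassmannian.

\subsection{Schubert polynomials}
The facts in this subsection, up to Lemma~\ref{lem:stable}, are standard \cite{Macdonald,Manivel}. The \newword{divided differences} $\partial_ig=(g-s_ig)/(x_i-x_{i+1})$ act on $\ZZ[x_1,x_2,\dots]$. They square to zero and obey the braid relations. Hence $\partial_w=\partial_{i_1}\cdots\partial_{i_k}$ does not depend on the reduced word $w=s_{i_1}\cdots s_{i_k}$, and
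\begin{equation}\label{eq:nil}
\partial_y\partial_w=\begin{cases}\partial_{yw},&\text{if $\ell(yw)=\ell(y)+\ell(w)$;}\\0,&\text{otherwise.}\end{cases}
\end{equation}
The Leibniz rule gives $\partial_i(gh)=(\partial_ig)h$ whenever $\partial_ih=0$.

The \newword{Schubert polynomials} $\Sch_w$, for $w\in S_+$, form a basis of $\ZZ[x_1,x_2,\dots]$. They are homogeneous of degree $\ell(w)$, with $\Sch_{\id}=1$ and
\begin{equation}\label{eq:schubert}
\partial_i\Sch_w=\begin{cases}\Sch_{ws_i},&\text{if $w(i)>w(i+1)$;}\\0,&\text{otherwise.}\end{cases}
\end{equation}
For instance, $\Sch_{s_k\cdots s_2s_1}=x_1^k$. The number $c_{u,v}^w$ is the coefficient of $\Sch_w$ in $\Sch_u\Sch_v$. It therefore vanishes unless $\ell(w)=\ell(u)+\ell(v)$, in which case
\begin{equation}\label{eq:coefficient}
c_{u,v}^w=\partial_w(\Sch_u\Sch_v).
\end{equation}
We include a proof of the following familiar stability property.

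\begin{lemma}\label{lem:stable}
Replacing $u,v,w$ by $1^m\times u,\ 1^m\times v,\ 1^m\times w$ does not change $c_{u,v}^w$.
\end{lemma}
\begin{proof}
It suffices to take $m=1$. The substitution $Rg=g(0,x_1,x_2,\dots)$ satisfies $R\partial_{i+1}=\partial_iR$, so the homogeneous polynomials $R\Sch_{1\times u}$ obey \eqref{eq:schubert}. Only constants are killed by every $\partial_i$, so $R\Sch_{1\times u}=\Sch_u$ by induction on $\ell(u)$. Hence $\partial_w(\Sch_u\Sch_v)=R\,\partial_{1\times w}(\Sch_{1\times u}\Sch_{1\times v})$, and we conclude by \eqref{eq:coefficient}.
\end{proof}

\subsection{Backstable clans}
Fix integers $p,q$ and put $N=p+q$. A \newword{(backstable) $(p,q)$-clan} is an involution $\gamma$ of $\ZZ$ with $\gamma(i)=N+1-i$ for all but finitely many $i$, together with a sign $+$ or $-$ on each fixed point. The number of $+$'s minus the number of $-$'s must be $p-q$.

The $2$-cycles of $\gamma$ are its \newword{arcs}. The smaller end of an arc is \newword{initial} and is written $\langle$, while the larger end is \newword{final} and is written $\rangle$. So a clan has a \newword{word} in the letters $\langle$, $\rangle$, $+$, $-$. Two arcs $\{a,c\}$ and $\{b,d\}$ \newword{cross} if $a<b<c<d$. A \newword{noncrossing} clan is recovered from its word by matching brackets, and we identify it with that word.

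Let $s_i\gamma s_i$ be the clan obtained by exchanging the points $i$ and $i+1$, each carrying along its sign or its end of an arc. Define
\[
T_i\cdot\gamma=\begin{cases}
\gamma\text{ with $i,i+1$ joined by an arc},&\text{if $i,i+1$ have opposite signs;}\\
s_i\gamma s_i,&\text{if $\gamma(i)<\gamma(i+1)$ and $i,i+1$ are not both signed;}\\
\gamma,&\text{otherwise.}
\end{cases}
\]
This is the action of \cite{Wyser,PW}, written compactly in the manner of \cite{BP}. We say that $i$ is \newword{active} for $\gamma$ if $T_i\cdot\gamma\neq\gamma$, and we then call $\gamma\mapsto T_i\cdot\gamma$ a \newword{move}. For a reduced word $w=s_{i_1}\cdots s_{i_k}$, put $T_w=T_{i_1}\cdots T_{i_k}$. This operator is known not to depend on the reduced word, but our arguments apply to any choice.

The \newword{rainbow clan} $\Omega_{p,q}$ has the sign of $p-q$ at each $i$ with $\min(p,q)<i\leq\max(p,q)$, and it joins every other $i$ to $N+1-i$. A clan is \newword{almost rainbow} if a single move takes it to $\Omega_{p,q}$. For $p,q\geq1$, the set $\Psi_{p,q}$ consists of the almost rainbow clans $\delta$ such that $T_i\cdot\delta=\Omega_{p,q}$ for some positive $i\neq q$. When $p=q$, it also contains the clan $\omega_p$ obtained from $\Omega_{p,p}$ by replacing the innermost arc with ${-}\,{+}$.

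Finally, let $u,v\in S_+$ be $p$- and $q$-inverse Grassmannian, respectively. Then $\gamma_{u,v}$ is the noncrossing $(p,q)$-clan whose $i$th letter is given by the following table.
\[
\begin{array}{c|cc}
&v(i)\leq q&v(i)>q\\\hline
u(i)\leq p&\langle&+\\
u(i)>p&-&\rangle
\end{array}
\]
To see that this clan exists, take $m$ large and let $I=[1-m,N+m]$. This interval has $p+m$ points with $u(i)\leq p$, and it has $q+m$ points with $v(i)\leq q$. So $I$ contains equally many $\langle$'s and $\rangle$'s, and its $+$'s outnumber its $-$'s by $p-q$. All letters far to the left are $\langle$ and all letters far to the right are $\rangle$. Hence, for large $m$, the brackets in $I$ match one another, and each $i\notin I$ is matched with $N+1-i$.

For $p,q\geq1$, let $\Clans_{p,q}$ be the finite set of $(p,q)$-clans with $\gamma(i)=N+1-i$ for all $i\notin[N]$. We view these as clans on $[N]$, acted on by $T_1,\dots,T_{N-1}$. Reading the table backward, we see that each noncrossing member of $\Clans_{p,q}$ is $\gamma_{u,v}$ for a unique pair $u,v\in S_N$. In particular, $\Omega_{p,q}=\gamma_{\id,\id}$.

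\section{Extending from noncrossing clans}\label{sec:extend}

In this section, $p,q\geq1$ and all clans lie in $\Clans_{p,q}$. A function $F$ from a set $X\subseteq\Clans_{p,q}$ to $\ZZ[x_1,x_2,\dots]$ is \newword{compatible} if
\begin{equation}\label{eq:compatible}
\partial_iF(\gamma)=\begin{cases}F(T_i\cdot\gamma),&\text{if $i$ is active for $\gamma$;}\\0,&\text{otherwise}\end{cases}
\end{equation}
whenever $1\leq i<N$ and both $\gamma$ and $T_i\cdot\gamma$ belong to $X$.

The least element of a cycle of $\gamma$ is its \newword{leader}; so the leaders are the points that are not final. List the cycles, including fixed points, in increasing order of their leaders, writing each leader first. Erasing the parentheses leaves the one-line notation of a permutation $\pi_\gamma\in S_N$. Replacing instead each arc by $\langle\,\rangle$ and each fixed point by its sign leaves the word of a noncrossing clan $\overline\gamma$. For example,
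\[
\gamma=(1\;5)(2^+)(3\;6)(4^-)\quad\text{has}\quad\pi_\gamma=152364\quad\text{and}\quad\overline\gamma=\langle\,\rangle\,{+}\,\langle\,\rangle\,{-}.
\]

\begin{proposition}\label{prop:extend}
Let $f$ be a compatible function on the noncrossing clans. Then
\[
F(\gamma)=\partial_{\pi_\gamma}f(\overline\gamma)
\]
is a compatible function on all of $\Clans_{p,q}$, and it agrees with $f$ on noncrossing clans.
\end{proposition}

\begin{proof}
We first verify \eqref{eq:compatible} for a given $\gamma$ and $i$.

\medskip\noindent
{\sf (Case 1: $i$ and $i+1$ lie in different cycles, and at least one is final):}
Exchanging $i$ and $i+1$ takes leaders to leaders and preserves their order. So $\gamma'=s_i\gamma s_i$ has $\overline{\gamma'}=\overline\gamma$ and $\pi_{\gamma'}=s_i\pi_\gamma$. By \eqref{eq:nil}, $\partial_iF(\gamma)$ equals $F(\gamma')$ if $i$ precedes $i+1$ in $\pi_\gamma$, and it equals $0$ otherwise.

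Now $i$ precedes $i+1$ in $\pi_\gamma$ if and only if $\gamma(i)<\gamma(i+1)$. Indeed, both statements are true if only $i$ is final, and both are false if only $i+1$ is final. If both points are final, then $\gamma(i)$ and $\gamma(i+1)$ are the leaders of their cycles. This proves \eqref{eq:compatible}.

\medskip\noindent
{\sf (Case 2: $i$ and $i+1$ form an arc, or both are leaders):}
The one or two cycles meeting $\{i,i+1\}$ fill an interval $J=\{j,j+1,\dots\}$ of at most four positions in $\pi_\gamma$. Let $\rho$ be the result of sorting these entries of $\pi_\gamma$ into increasing order. Then $\rho(j)=i$ and $\rho(j+1)=i+1$. Thus $s_i\rho=\rho s_j$ is longer than $\rho$, and $\partial_i\partial_\rho=\partial_\rho\partial_j$.

Let $\delta$ be the clan that agrees with $\overline\gamma$ outside $J$ and has an order-preserving copy of these one or two cycles of $\gamma$ on $J$. Then $\overline\delta=\overline\gamma$ and $\pi_\gamma=\rho\pi_\delta$. The lengths add, because $\pi_\delta$ permutes only $J$ and $\rho$ is increasing on $J$. Hence $F(\gamma)=\partial_\rho F(\delta)$.

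The index $i$ is active for $\gamma$ exactly when $j$ is active for $\delta$. Moreover, $T_i$ changes only the cycles meeting $\{i,i+1\}$, and it preserves their union. So $T_i\cdot\gamma$ also falls under Case~2, and the same construction applied to it produces the same $\rho$ and the clan $T_j\cdot\delta$. We obtain
\[
\partial_iF(\gamma)=\partial_\rho\,\partial_jF(\delta)\qquad\text{and}\qquad F(T_i\cdot\gamma)=\partial_\rho F(T_j\cdot\delta).
\]
It therefore suffices to verify \eqref{eq:compatible} for $\delta$ and $j$.

We omit the points outside $J$ from the notation and renumber so that $j=1$. Then $\delta$ is either the crossing $\chi=(1\;3)(2\;4)$ or one of the noncrossing clans
\begin{equation}\label{eq:list}
{\pm}\,{\pm},\qquad{\pm}\,{\mp},\qquad\langle\,\rangle,\qquad{\pm}\,\langle\,\rangle,\qquad\langle\,{\pm}\,\rangle,\qquad\langle\,\langle\,\rangle\,\rangle.
\end{equation}
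On the first four of these, $F=f$ because $\pi_\delta=\id$. On the fifth, $F(\langle\,{\pm}\,\rangle)=\partial_2f(\langle\,\rangle\,{\pm})=f(\langle\,{\pm}\,\rangle)$. The sixth has $\pi_\delta=1423=s_3s_2$, while $\pi_\chi=s_2$. The braid relations give
\begin{align*}
F(\langle\,\langle\,\rangle\,\rangle)&=\partial_3\partial_2f(\langle\,\rangle\,\langle\,\rangle)=\partial_3\partial_2\partial_3f(\langle\,\rangle\,{+}\,{-})=\partial_2\partial_3\partial_2f(\langle\,\rangle\,{+}\,{-})=f(\langle\,\langle\,\rangle\,\rangle),\\
\partial_1F(\chi)&=\partial_1\partial_2f(\langle\,\rangle\,\langle\,\rangle)=\partial_1\partial_2\partial_1f({+}\,{-}\,\langle\,\rangle)=\partial_2\partial_1\partial_2f({+}\,{-}\,\langle\,\rangle)=f(\langle\,\langle\,\rangle\,\rangle).
\end{align*}
The last equality in each line holds because the following moves avoid crossings:
\begin{gather*}
\langle\,\rangle\,{+}\,{-}\ \xrightarrow{T_2}\ \langle\,{+}\,\rangle\,{-}\ \xrightarrow{T_3}\ \langle\,{+}\,{-}\,\rangle\ \xrightarrow{T_2}\ \langle\,\langle\,\rangle\,\rangle,\\
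{+}\,{-}\,\langle\,\rangle\ \xrightarrow{T_2}\ {+}\,\langle\,{-}\,\rangle\ \xrightarrow{T_1}\ \langle\,{+}\,{-}\,\rangle\ \xrightarrow{T_2}\ \langle\,\langle\,\rangle\,\rangle.
\end{gather*}
Thus $F=f$ on the whole list \eqref{eq:list}. As $T_1$ preserves that list, \eqref{eq:compatible} holds there by the hypothesis on $f$. It holds for $\chi$ too, since $T_1\cdot\chi=\langle\,\langle\,\rangle\,\rangle$. This finishes Case~2.

\medskip
Lastly, we show that $F(\gamma)=f(\gamma)$ for noncrossing $\gamma$, by induction on the total length of the arcs. If there are no arcs, then $\pi_\gamma=\id$ and $\overline\gamma=\gamma$. Otherwise, let $i$ be the last initial point, so that the letters at $i,i+1$ are $\langle\,{\pm}$ or $\langle\,\rangle$. Changing them to ${\pm}\,\langle$ or ${+}\,{-}$, respectively, gives a noncrossing $\gamma'$ of smaller total arc length with $T_i\cdot\gamma'=\gamma$. Hence $F(\gamma)=\partial_iF(\gamma')=\partial_if(\gamma')=f(\gamma)$.
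\end{proof}

\section{Discussion and proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}\label{sec:proof1}

We keep $p,q\geq1$ for the next two lemmas. The first supplies the input for Proposition~\ref{prop:extend}, in a form that serves both theorems.

\begin{lemma}\label{lem:leibniz}
Let $A_u$ be polynomials indexed by the $p$-inverse Grassmannian permutations $u\in S_N$. Suppose that, for $1\leq i<N$, we have $\partial_iA_u=A_{us_i}$ if $u(i)>u(i+1)$ and $\partial_iA_u=0$ otherwise. Then $f(\gamma_{u,v})=A_u\Sch_v$ is a compatible function on the noncrossing clans of $\Clans_{p,q}$.
\end{lemma}
\begin{proof}
The letters of $\gamma_{u,v}$ at $i,i+1$ record which of $u,v$ has a descent at $i$. Writing $*$ for an arbitrary letter, we sort the sixteen possibilities as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{descent at $i$}&\text{letters at $i,i+1$}&T_i\cdot\gamma_{u,v}\\\hline
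\text{$u$ only}&{-}\,\langle\qquad{-}\,{+}\qquad\rangle\,{+}&\gamma_{us_i,v}\\
\text{$v$ only}&{+}\,\langle\qquad{+}\,{-}\qquad\rangle\,{-}&\gamma_{u,vs_i}\\
\text{neither}&\langle\,{*}\qquad{*}\,\rangle\qquad{+}\,{+}\qquad{-}\,{-}&\gamma_{u,v}\\
\text{both}&\rangle\,\langle&\text{has a crossing}
\end{array}
\]
In the third row, we use that the arcs at $\langle\,\langle$ or $\rangle\,\rangle$ are nested. In each of the first three rows, $\partial_i$ kills at least one factor of $A_u\Sch_v$, so \eqref{eq:compatible} follows from the Leibniz rule. In the last row, compatibility imposes no condition.
\end{proof}

\begin{lemma}\label{lem:rank}
There is a function $d\colon\Clans_{p,q}\to\ZZ_{\geq0}$ that drops by exactly $1$ under each move, vanishes only at $\Omega_{p,q}$, and satisfies $d(\gamma_{u,v})=\ell(u)+\ell(v)$.
\end{lemma}
\begin{proof}
A move creates an arc, or lengthens one or two arcs, or turns crossing arcs of lengths $a\leq b$ into nested arcs of lengths $a-1$ and $b+1$. So it increases the sum of the squared lengths of the arcs, and every sequence of moves terminates. If a clan admits no move, then its word avoids $\rangle\,\langle$, $\rangle\,{\pm}$, ${\pm}\,\langle$, and ${\pm}\,{\mp}$ in adjacent positions. The word is then a run of $\langle$'s, a run of equal signs, and a run of $\rangle$'s. Since no move is available among the $\langle$'s, the arcs are nested, and the clan is $\Omega_{p,q}$.

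By Lemma~\ref{lem:leibniz} and Proposition~\ref{prop:extend}, the function $\gamma_{u,v}\mapsto\Sch_u\Sch_v$ has a compatible extension $F$ with homogeneous values. We have just seen that moves lead from any $\gamma$ to $\Omega_{p,q}$, so some sequence of divided differences takes $F(\gamma)$ to $F(\Omega_{p,q})=1$. Hence $F(\gamma)\neq0$, and $d(\gamma)=\deg F(\gamma)$ has the stated properties.
\end{proof}

Now let $G$ be any compatible function on $\Clans_{p,q}$, and let $w\in S_N$. Applying \eqref{eq:compatible} along a reduced word for $w$, we find that
\begin{equation}\label{eq:iterate}
\partial_wG(\gamma)=\begin{cases}G(T_w\cdot\gamma),&\text{if $d(T_w\cdot\gamma)=d(\gamma)-\ell(w)$;}\\0,&\text{otherwise,}\end{cases}
\end{equation}
since the first condition says that all $\ell(w)$ steps are moves.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\ell(w)=\ell(u)+\ell(v)$. Shift $u,v,w$ by $m$, and add $m$ to $p$ and $q$. This preserves $c_{u,v}^w$ by Lemma~\ref{lem:stable}, and it translates the clans $\gamma_{u,v}$, $T_w\cdot\gamma_{u,v}$, and $\Omega_{p,q}$ by $m$. For large $m$, the construction of $\gamma_{u,v}$ in Section~\ref{sec:background} shows that we then have $p,q\geq1$, $u,v,w\in S_N$, and $\gamma_{u,v}\in\Clans_{p,q}$.

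Let $F$ be the compatible function from the proof of Lemma~\ref{lem:rank}. By \eqref{eq:coefficient}, we have $c_{u,v}^w=\partial_wF(\gamma_{u,v})$. Since $d(\gamma_{u,v})=\ell(w)$, Equation~\eqref{eq:iterate} shows that this is $F(\Omega_{p,q})=1$ if $T_w\cdot\gamma_{u,v}=\Omega_{p,q}$, and is $0$ otherwise.
\end{proof}

\begin{example}
Take $p=q=2$ and $u=v=1324$, so that $\gamma_{u,v}=\langle\,\rangle\,\langle\,\rangle$ and $F(\gamma_{u,v})=(x_1+x_2)^2$. The only move in $\Clans_{2,2}$ is $T_2$, which leads to $\chi=(1\;3)(2\;4)$ with $F(\chi)=2x_1+x_2+x_3$. Both $T_1$ and $T_3$ take $\chi$ to the rainbow clan, and both $\partial_1$ and $\partial_3$ take $F(\chi)$ to $1$. Accordingly, $\sigma_{1324}^2=\sigma_{s_1s_2}+\sigma_{s_3s_2}=\sigma_{2314}+\sigma_{1423}$.
\end{example}

\section{Discussion and proof of \texorpdfstring{Theorem~\ref{thm:subjacent}}{Theorem 1.2}}\label{sec:proof2}

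We begin by describing $\Psi_{p,q}$ in a way that is unaffected by translation. For $r<\min(p,q)$, put $\chi_r=s_r\Omega_{p,q}s_r$. This clan differs from the rainbow clan in having the crossing arcs $\{r,N-r\}$ and $\{r+1,N-r+1\}$.

\begin{lemma}\label{lem:almost}
Let $p,q\geq1$. The almost rainbow clans are $\gamma_{s_p,\id}$, $\gamma_{\id,s_q}$, and the clans $\chi_r$. All of them except $\gamma_{\id,s_q}$ belong to $\Psi_{p,q}$.
\end{lemma}
\begin{proof}
We undo a move at $i$ in $\Omega_{p,q}$. If $i<\min(p,q)$, we obtain $\chi_i$, and if $i>\max(p,q)$, we obtain $\chi_{N-i}$. If $i$ lies strictly between $p$ and $q$, there is no move to undo. If $p\neq q$, then $i=p$ gives $\gamma_{s_p,\id}$ and $i=q$ gives $\gamma_{\id,s_q}$. If $i=p=q$, we obtain both of these clans, and the first is $\omega_p$.

Thus $\chi_r$ lies in $\Psi_{p,q}$ by way of $i=N-r>q$. The clan $\gamma_{s_p,\id}$ does so by way of $i=p$ or as $\omega_p$. The clan $\gamma_{\id,s_q}$ arises only from $i=q$ and is not $\omega_p$.
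\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subjacent}]
The permutation $u$ has $p$ as its only left descent, so $\ell(s_pu)=\ell(u)-1$. We may therefore assume that $\ell(w)=\ell(u)+\ell(v)-1$. By Lemma~\ref{lem:almost}, we may shift as in the proof of Theorem~\ref{thm:main}, and so assume that $u,v,w\in S_N$ and $\gamma_{u,v}\in\Clans_{p,q}$.

For $p$-inverse Grassmannian $y\in S_N$, put $A_y=\Sch_{s_py}$ if $y\neq\id$, and put $A_{\id}=0$. We check the hypothesis of Lemma~\ref{lem:leibniz}, which is trivial for $y=\id$. Let $y\neq\id$.
\begin{itemize}
\item If $y(i)<y(i+1)$, then $\ell(s_pys_i)\geq\ell(y)>\ell(s_py)$, so $\partial_iA_y=0$.
\item If $y(i)>y(i+1)$ and $ys_i\neq\id$, then $\ell(s_pys_i)=\ell(y)-2$, so $\partial_iA_y=A_{ys_i}$.
\item If $ys_i=\id$, then $y=s_p$ and $A_y=1$, so $\partial_iA_y=0=A_{\id}$.
\end{itemize}
Proposition~\ref{prop:extend} now gives a compatible function $G$ on $\Clans_{p,q}$ with $G(\gamma_{y,z})=A_y\Sch_z$ on noncrossing clans.

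Let $\delta=T_w\cdot\gamma_{u,v}$. Note that $d(\delta)\geq d(\gamma_{u,v})-\ell(w)=1$, with equality exactly when $\delta$ is almost rainbow. By \eqref{eq:coefficient} and \eqref{eq:iterate}, $c_{s_pu,v}^w$ equals $G(\delta)$ if $\delta$ is almost rainbow, and it equals $0$ otherwise. We have $G(\gamma_{s_p,\id})=1$ and $G(\gamma_{\id,s_q})=0$. In view of Lemma~\ref{lem:almost}, it remains to show that $G(\chi_r)=1$ for $1\leq r<\min(p,q)$.

Take $y=s_ps_{p-1}\cdots s_{r+1}$ and $z=s_qs_{q-1}\cdots s_{r+1}$. Then $\gamma_{y,z}$ is obtained from $\chi_r$ by sliding the final end of the arc $\{r,N-r\}$ leftward to position $r+1$. The operators $T_{r+1},T_{r+2},\dots,T_{N-r-1}$ slide it back, each by a move. Hence, with $t=s_{N-r-1}\cdots s_{r+1}$,
\[
G(\chi_r)=\partial_t(\Sch_{s_py}\Sch_z)=c_{s_py,z}^{\,t}.
\]
The permutations $s_py$, $z$, and $t$ are the shifts by $r$ of the permutations with Schubert polynomials $x_1^{p-r-1}$, $x_1^{q-r}$, and $x_1^{N-2r-1}$. The product of the first two monomials is the third, so $G(\chi_r)=1$ by Lemma~\ref{lem:stable}.
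\end{proof}

\begin{example}
Take $p=q=2$, $u=3124$, and $v=1324$, so that $s_2u=2134$ and $\gamma_{u,v}={-}\,{+}\,\langle\,\rangle$. There are two ways to make two moves in $\Clans_{2,2}$. Applying $T_1$ and then $T_2$ gives $\chi_1$, while applying $T_2$ and then $T_1$ gives $\omega_2$. Both clans lie in $\Psi_{2,2}$, so $\sigma_{2134}\cdot\sigma_{1324}=\sigma_{3124}+\sigma_{2314}$. This is the identity $x_1(x_1+x_2)=x_1^2+x_1x_2$.
\end{example}

\end{document}
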